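# Vertex-transitive polyhedra of higher genus: new genera, the octahedral classification, and the regular case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the embedded vertex-transitive polyhedra of genus at least 2 with octahedral symmetry. There are exactly four combinatorial types, and one of them, of genus 12, is new. We also construct three new icosahedral types, of genera 11, 30 and 31. Finally, we prove the conjecture of Gévay, Schulte and Wills that the Grünbaum polyhedron is the only combinatorially regular vertex-transitive polyhedron of genus at least 2.

## 1. Introduction

A *polyhedron* is a closed connected surface embedded in $\mathbb R^3$ and tiled face-to-face by finitely many plane polygons. As in [L], adjacent faces may be coplanar. A polyhedron is *vertex-transitive* if its geometric symmetry group $G$ is transitive on its vertices. It is *combinatorially regular* if its combinatorial automorphism group is transitive on flags.

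To my knowledge, the best previous results for genus at least 2 are the following.

* **(K1)** Seven combinatorial types were known. Grünbaum and Shephard [GS] found five, of genera 3, 5, 7, 11 and 19. Grünbaum [Gr] found a second type of genus 5, the *Grünbaum polyhedron*. Gévay, Schulte and Wills [GSW] found a second type of genus 11. The three types of genus 5 or 7 have octahedral symmetry, and both types of genus 11 have only triangular faces. Among the seven, only the Grünbaum polyhedron is combinatorially regular [GSW, §§3–4].
* **(K2)** The group $G$ is the tetrahedral, octahedral or icosahedral rotation group [GSW, Theorem 4.1].
* **(K3)** The group $G$ acts simply transitively on the vertices, and the polyhedron of genus 3 is the only tetrahedral type (Leopold [L, Theorems 1.1 and 1.2]).

The octahedral and icosahedral cases are left open in [L]. We prove three theorems.

**Theorem 1.** There exist vertex-transitive polyhedra with the following data.

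| symmetry | genus | vertices | faces |
|---|---|---|---|
| octahedral | 12 | 24 | 80 triangles, 6 squares |
| icosahedral | 30 | 60 | 200 triangles, 12 pentagons |
| icosahedral | 31 | 60 | 240 triangles |
| icosahedral | 11 | 60 | 100 triangles, 30 rectangles |

None of these is among the seven known types. In particular, even genus occurs, and the largest known genus rises from 19 to 31.

**Theorem 2.** There are exactly four combinatorial types of vertex-transitive polyhedra of genus at least 2 with octahedral symmetry. They are the three known types, of genera 5, 5 and 7, and the polyhedron of genus 12 in Theorem 1.

With (K2) and (K3), this classifies all vertex-transitive polyhedra of genus at least 2 with fewer than 60 vertices. There are five types.

**Theorem 3** (conjectured in [GSW]). Every combinatorially regular vertex-transitive polyhedron of genus at least 2 is isomorphic to the Grünbaum polyhedron.

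We do not classify the non-regular icosahedral polyhedra, and that case remains open.

Edge labels, maximal triangulations, the quotient map and the obstruction given by rotation axes are taken from [L]. The main new tool in the classification is a winding-number identity (Lemma 6).

## 2. Preliminaries

Let $P$ be a vertex-transitive polyhedron of genus at least 2. Its vertex set is a free orbit $V=Gv$ on a sphere about $0$, so its faces are convex. The *label* of an edge $[hv,hgv]$ is $\{g,g^{-1}\}$. Labels correspond to orbits of edges.

**Lemma 4.** Suppose $u\in P$ has nontrivial stabilizer $G_u$. Then one of the following holds:

* $u$ is the midpoint of an edge, and $G_u$ has order 2 and exchanges the two faces on that edge;
* $u$ is the center of a $G_u$-invariant face perpendicular to the axis of $G_u$.

In particular $0\notin P$, and an axis crosses $P$ wherever it meets $P$.

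*Proof.* The group $G_u$ preserves the smallest cell containing $u$ and acts freely on its vertices. It also preserves the inside of $P$, and hence the orientation of $P$. These facts leave only the two stated possibilities. ∎

Two polytopes *meet properly* if their intersection is empty or a common face. We use two standard facts.

* **(F1)** Triangles that meet properly still do so after a small perturbation of their vertices, with shared vertices kept shared.
* **(F2)** If $F$ is a face of $\operatorname{conv}W$ and $W'\subset W$, then $F\cap\operatorname{conv}W'=\operatorname{conv}(F\cap W')$.

By (F2), a triangular face of a polytope meets properly every triangle spanned by vertices of that polytope. Likewise, if two polytopes meet in a common face that is a simplex, then triangles spanned by vertices of one meet properly those spanned by vertices of the other.

## 3. Proof of Theorem 1

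### 3.1 Doubling the vertices of a quasiregular solid

Let $Q$ be the cuboctahedron ($n=4$) or the icosidodecahedron ($n=5$), inscribed in the unit sphere, and let $G$ be its rotation group. The edges of $Q$ form equatorial hexagons or decagons. Any two of these equators cross at a pair of opposite vertices.

Direct each edge so that its $n$-gon lies on the left. Then every face is a directed cycle, and $G$ is simply transitive on edges. The two edges $pp'$ and $pp''$ leaving a vertex $p$ lie on one equator and are exchanged by the half-turn about $p$. The two edges entering $p$ lie on another equator.

Take small $\varepsilon>0$ and $\delta\ge0$. For an edge $pp'$, start at $p$ in the direction of $p'$, turn by $\delta$ into the triangle on that edge, and move a distance $\varepsilon$ along the sphere. Call the resulting point $v(pp')$. These points form a free orbit $V$. The two points near a vertex of $Q$ are *twins*, and the segment joining them is *short*.

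Put $a=v(pp')$, and let $b,c$ be the twins near $p'$. Here $b$ belongs to the next edge of the $n$-gon on $pp'$, and $c$ belongs to the next edge of the triangle on $pp'$. A bar denotes the image under the half-turn about $p$. Define
$$\Pi_p=\operatorname{conv}\{a,\bar a,b,c,\bar b,\bar c\}.$$

**Lemma 5.** For small $\varepsilon$ and $\delta$, two distinct polytopes $\Pi_p$ are disjoint or meet in a short segment that is an edge of both.

*Proof.* As $\varepsilon\to0$, the polytope $\Pi_p$ tends to the triangle $E_p=pp'p''$. This triangle lies in an equatorial plane and misses $0$. For a vertex $r\ne p$ of $Q$, it meets the ray through $r$ at most in $r$. So two such triangles in different planes meet at most in one common vertex. The same is clear for two in one plane. If the triangles are disjoint, so are the polytopes.

Three of the triangles contain a given vertex $r$. They are $E_r$, $E_s$ and $E_{s'}$, where $sr$ and $s'r$ are the edges entering $r$. Let $H$ be the plane of $E_r$, and let $L\subset H$ be the line tangent to the sphere at $r$. The other vertices of $E_s$ and of $E_{s'}$ lie strictly on opposite sides of $H$. The other vertices of $E_r$ lie in $H$, on one side of $L$.

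Thus, for any two of these three triangles, a slight rotation of $H$ about $L$ strictly separates their vertices other than $r$. The line through the twins near $r$ tends to $L$ as $\varepsilon,\delta\to0$. Hence some plane through the twins strictly separates the remaining vertices of the two polytopes. ∎

### 3.2 Genera 12 and 30

Take $\delta=0$. For each face $F$ of $Q$, the points $v(e)$ with $e\subset F$ span a regular polygon $F^*$. Each of these points is closer than its twin to the center of $F$. So $F^*$ is a face of $\operatorname{conv}V$ for small $\varepsilon$.

Let $P$ consist of all the polygons $F^*$ and the $G$-orbits of the triangles
$$ab\bar c,\qquad bc\bar b,\qquad ac\bar c .$$
Each $\Pi_p$ contains these three triangles and their barred images.

**The faces meet properly.** Choose coordinates $(\xi,\eta,\zeta)$ in which $p=(0,0,1)$, the vertex $p'$ has $\eta=0$ and $\xi>0$, and the $n$-gon on $pp'$ lies in $\eta\ge0$. A bar changes the signs of $\xi$ and $\eta$. We have
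$$a=(\sin\varepsilon,0,\cos\varepsilon),\qquad b=(\xi_b,\lambda,\zeta_b),\qquad c=(\xi_c,-\lambda,\zeta_c),\qquad\lambda>0.$$
The triangles of $Q$ have acute spherical angles, so $\zeta_c>\zeta_b$. Therefore $\kappa=(\zeta_c-\zeta_b)/(\xi_b+\xi_c)$ is positive, and it tends to $0$ with $\varepsilon$.

The function $\varphi=\zeta+\kappa\xi$ satisfies $\varphi(b)=\varphi(\bar c)$. Among the six vertices it attains its maximum only at $a$. Put $M=(\varphi(a)-\varphi(b))/\lambda>0$. Then $\varphi+M\eta$ attains its maximum exactly at $a,b,\bar c$.

The function $\zeta-\kappa(\xi-\xi_b\eta/\lambda)$ equals $\zeta_b$ at $b,c,\bar b$. It equals $2\zeta_c-\zeta_b$ at $\bar c$, and it tends to $1$ at $a$ and $\bar a$. So it attains its minimum exactly at $b,c,\bar b$.

Hence $ab\bar c$, $bc\bar b$ and their barred images are faces of $\Pi_p$. The other two triangles, $ac\bar c$ and $\bar ac\bar c$, are faces of a nondegenerate tetrahedron, because $a\bar a$ and $c\bar c$ are nonparallel horizontal segments at different heights. By (F2) and Lemma 5, all these triangles meet properly.

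A polygon $F^*$ shares at most two vertices with $\Pi_p$, and two shared vertices are consecutive on $F^*$. So (F2) handles these polygons too.

**The faces form a surface.** The six triangles in $\Pi_p$ contribute the following paths to the vertex links:
$$\text{at }a:\ (b,\bar c,c);\qquad \text{at }b:\ (a,\bar c,\bar b,c);\qquad \text{at }c:\ (a,\bar c,\bar a,\bar b,b).$$
Each vertex $w$ plays each of the roles $a,b,c$ exactly once, so its link contains one path of each kind. The second and third paths end at the twin of $w$. By Lemma 5 the paths have no other common vertex.

The $n$-gon $F^*$ at $w$ joins the start of the first path to the start of the second. The triangle $F^*$ at $w$ joins the end of the first path to the start of the third. So the link is a single cycle of length 11.

The polygons $F^*$ and the short edges connect all vertices. Thus $P$ is a polyhedron, with
$$\chi(P)=|G|\left(1-\tfrac{11}2+3+\tfrac13+\tfrac1n\right).$$
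This is $-22$ for $n=4$ and $-58$ for $n=5$. The genera are 12 and 30.

**Integer coordinates.** For genus 12 one may take
$$a=(5,4,1),\quad b=(5,-1,4),\quad c=(4,1,5),\qquad \overline{(\xi_1,\xi_2,\xi_3)}=(\xi_2,\xi_1,-\xi_3).$$
The two required faces of $\Pi_p$ are supported by $15\xi_1-6\xi_2-10\xi_3\le41$ and $11\xi_1+7\xi_2-3\xi_3\ge36$. Up to symmetry, the separations in Lemma 5 are given by the planes
$$4\xi_1-14\xi_2-9\xi_3=-45,\qquad \xi_1=\xi_2+\xi_3,\qquad \xi_1+\xi_2=2,\qquad 3\xi_2+\xi_3=0.$$

### 3.3 Genus 31

The idea is to drill twelve twisted tubes, like those in the toroids of [GS], through a polyhedron of genus 19.

Let $n=5$. Fix a small $\delta>0$ and then take $\varepsilon$ small. Let $F$ be the pentagon on $pp'$, and let $\rho$ be its rotation taking $p$ to $p'$. With indices modulo 5, put
$$p_i=\rho^ip,\qquad a_i=\rho^ia,\qquad d_i=\rho^i\bar a .$$
Then $a_1=b$ and $d_1=c$.

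The $a_i$ and the $d_i$ form coaxial regular pentagons at different heights. In longitude about the axis, $d_i$ lags behind $a_i$ by a positive angle that tends to $0$ with $\varepsilon$. Their convex hull $W_F$ is therefore an antiprism. Its lateral faces are the $\rho$-images of $\bar aac$ and $abc$. Put $U_p=\operatorname{conv}\{a,\bar a,c,\bar c\}$.

**Any two of the cells $W_F$, $U_p$ are disjoint or meet in a common simplex face.** For two cells $U_p$, this follows from Lemma 5. Cells with disjoint limits are disjoint. The remaining pairs fall into two cases.

1. Let pentagons $F,F'$ share a vertex $r$. The plane through $0$ and the twins near $r$ does not depend on $\varepsilon$. Since $\delta>0$, it strictly separates the other vertices of $F$ from those of $F'$. This settles the pair $W_F,W_{F'}$. The same plane settles $W_F,U_s$ when $F\cap E_s=\{r\}$. In that case $sr$ is an edge of $F'$, so both other vertices of $E_s$ lie on the side of $F'$.

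2. Let $F\cap E_p=pp'$. In the coordinates of §3.2, the plane $\bar aac$ tends to the zero set of
$$\xi\sin\delta+\eta\cos\delta+(\zeta-1)\sin\delta\cot18^\circ.$$
This function is negative at $p''$. For small $\delta$ it is positive at the three vertices of $F$ other than $p,p'$. Hence $U_p$ is a tetrahedron meeting $W_F$ exactly in $\bar aac$.

**The tube.** Inside $W_F$ take the ten triangles
$$S_i=d_{i-1}a_ia_{i+1},\qquad T_i=d_{i-1}d_ia_{i+1}.$$
We claim that they meet properly. Rescale the height of $W_F$ to 1. By (F1), it suffices to treat the limit $d_i=(p_i,0)$, $a_i=(p_i,1)$.

In that limit $S_i$ and $T_i$ are graphs of affine functions on the triangle $p_{i-1}p_ip_{i+1}$, with vertex values $(0,1,1)$ and $(0,0,1)$. They meet in their common edge.

The domains with indices $i$ and $i+1$ overlap in a triangle $p_ip_{i+1}o$, where $o$ is a crossing of two diagonals. At $o$, the functions with index $i$ exceed $1/2$, and those with index $i+1$ are below $1/2$. At $p_i$ and $p_{i+1}$, the former are at least the latter. So the graphs meet only in the convex hull of their common vertices.

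The domains with indices $i$ and $i+2$ meet only at $p_{i+1}$, where the values are 1 and 0. This proves the claim.

**The surface.** Let $P$ consist of the $G$-orbits of $abc$, $ac\bar c$, $S_0$ and $T_0$. By the above and (F2), these 240 triangles meet properly.

A vertex $w$ plays the role of $a_0$ in one antiprism, with neighbors $N^\pm=a_{\pm1}$. It plays the role of $d_0$ in another, with neighbors $M^\pm=d_{\pm1}$. The first two orbits contribute these paths to its link:

* in role $a$, the path $(b,c,\bar c)$ from $N^+$ to $M^+$;
* in role $b$, the path $(a,c)$ from $N^-$ to the twin of $w$;
* in role $c$, the path $(b,a,\bar c,\bar a)$ from the twin to $M^-$.

The tubes contribute $(a_1,d_{-1},d_{-2},a_{-1})$ from $N^+$ to $N^-$, and $(d_1,a_2,a_1,d_{-1})$ from $M^+$ to $M^-$. Together these paths form one cycle on twelve distinct vertices. The short edges and the edges $a_ia_{i+1}$ connect $V$.

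So $P$ is a polyhedron of type $\{3,12\}$, with $\chi=60-360+240=-60$. Its genus is 31.

### 3.4 Genus 11 with rectangles

This is a variant of the two-shell construction of [GS] and [GSW].

Inscribe an icosahedron in the unit sphere. For a vertex $p$ of a face $F$, let $v(p,F)$ be the point of the sphere at small distance $\varepsilon$ from $p$ toward the center of $F$. By Wythoff's construction, the convex hull of these 60 points has 12 pentagons, 20 triangles and 30 rectangles.

Let $w(p,F)$ be the image of $v(p,F)$ under the counterclockwise rotation by $72^\circ$ about $p$. Form a combinatorial snub dodecahedron $\Sigma$ from:

* the same twelve pentagons;
* for each $F$, the triangle on the points $w(p,F)$ with $p\in F$;
* for each directed edge $pq$, with $F$ on its left and $F'$ on its right, the triangle $w(p,F)\,w(q,F')\,w(q,F)$.

To first order, the signed distances of $w(q,F')$ and $w(q,F)$ to the left of the great circle $pq$ are $-\varepsilon\sin108^\circ<-\varepsilon\sin36^\circ$. So radial projection preserves orientation on the triangles of the last kind. It clearly does so on the other faces.

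Radial projection is therefore a branched covering from $\Sigma$ to the sphere. The total projected area tends to $4\pi$, so the degree is 1 and $\Sigma$ is embedded.

Each edge of $\Sigma$ running along $pq$ has $w(p,F)$ or $w(q,F')$ as an endpoint. Neither point is a vertex of the rectangle along $pq$. By (F2), $\Sigma$ meets the boundary of the convex hull exactly in the twelve pentagons. Delete their interiors from both spheres. The union of what remains has genus 11, with 100 triangles and 30 rectangles.

In all four constructions the rotation group used is transitive on vertices. By (K2) it is the full symmetry group. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 Setup

Let $G$ be the rotation group of the cube $[-1,1]^3$, with coordinates $\xi_1,\xi_2,\xi_3$. Replacing $P$ by $-P$ if necessary, choose $v=(x,y,z)$ with $x\ge y\ge z\ge0$.

Following [L, §2.1], subdivide the faces equivariantly by diagonals until every face is of one of two kinds:

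* a *free triangle*, which has trivial stabilizer;
* a *cap*, which is the regular polygon spanned by an orbit of a rotation of order 3 or 4.

We return to the original faces in §4.5. The subdivided polyhedron remains embedded when $v$ is moved slightly. So until then we assume that $x>y>z>0$ and that $v$ is generic.

By Lemma 4, a half-turn about a coordinate axis is not a label. The possible labels are listed below. The inner product of two explicitly given vertices identifies the label of the segment between them.

| label | order | axis | $v\cdot gv$ |
|---|---|---|---|
| $X,\ Y,\ Z$ | 4 | $e_1,\ e_2,\ e_3$ | $x^2,\ y^2,\ z^2$ |
| $C_0$ | 3 | $(1,1,1)$ | $xy+yz+zx$ |
| $C_1$ | 3 | $(1,1,-1)$ | $xy-yz-zx$ |
| $C_2$ | 3 | $(1,-1,1)$ | $-xy-yz+zx$ |
| $C_3$ | 3 | $(1,-1,-1)$ | $-xy+yz-zx$ |
| $A_0,\ A_4$ | 2 | $(1,\pm1,0)$ | $\pm2xy-z^2$ |
| $A_1,\ A_3$ | 2 | $(1,0,\pm1)$ | $\pm2xz-y^2$ |
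| $A_2,\ A_5$ | 2 | $(0,1,\pm1)$ | $\pm2yz-x^2$ |

A free triangle has three distinct labels. Otherwise it is equivalent to $\{g^{-1}v,v,gv\}$, which either is a cap or has a forbidden label.

Write the triangle as $[v,g_1v,g_1g_2v]$ with $g_1g_2g_3=1$. Let $e,e'$ denote signed coordinate vectors, and let $n,n',n''$ denote vertices of the cube. The counterclockwise quarter-turn $g_e$ and third-turn $g_n$ are represented by the quaternions $1+e$ and $1+n$. Labels of order 2 or 4 are odd in $G\cong S_4$, so a triangle has zero or two of them. Quaternion multiplication gives the following possibilities.

1. $g_eg_{e'}=g_n$, where $e\perp e'$ and $n=e+e'+e\times e'$.
2. $g_ng_{n'}g_{n''}=1$, where $n,n',n''$ have pairwise inner products $-1$ and are taken in the appropriate cyclic order.
3. If $e\cdot n=1$, then $g_eg_n$ and $g_ng_e$ are the half-turns about $e+n\pm e\times n$.
4. Two half-turns with axes perpendicular to $n$ have product $g_n^{\pm1}$.

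In each case the three labels determine the orbit of the triangle. We name the orbit by its labels, as in $A_0XC_0$, and call it simply a *triangle* of $P$.

A half-turn label that occurs belongs to exactly one triangle. Any other label that occurs is either *shared* by two triangles, or belongs to one triangle and its own cap. Since $P$ is connected, the triangles are connected through shared labels.

Let $t$ be the number of triangles and $s$ the number of shared labels. The closed orientable surface $P/G$ has Euler characteristic $1-s+t$. Indeed, each cap cancels its boundary edge in the count, and each folded edge cancels its midpoint. Hence
$$t-s\ \text{ is odd.}\tag{1}$$

### 4.2 A winding-number identity

For $g$ of order 3 or 4, let $K(g)$ be the sum of the distinct $G$-images of the oriented polygon $[v,gv,g^2v,\dots]$. These polygons need not be faces of $P$. Let $w_m(g)$ be the algebraic intersection number of $K(g)$ with a ray from $0$ along an axis of order $m$. Define
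$$\omega(g)=\bigl(w_2(g)-w_4(g),\ w_3(g)-w_4(g)\bigr).$$
Then $\omega(g^{-1})=-\omega(g)$.

**Lemma 6.** For a free triangle $\Delta=[v,g_1v,g_1g_2v]$ of $P$,
$$\sum_{g_i^2\ne1}\omega(g_i)=\Bigl(\sum_{g_i^2=1}\sigma_i,\ 0\Bigr).$$
Here $\sigma_i=\pm1$ is the sign with which a ray of order 2 crosses $\sum_{h\in G}h\Delta$ at the midpoint of an edge labeled $g_i$.

*Proof.* The chain $\sum_hh\Delta-\sum_{g_i^2\ne1}K(g_i)$ is a 2-cycle in $\mathbb R^3\setminus\{0\}$, since edges with half-turn labels cancel in pairs. So it has the same intersection number with every ray from $0$. By Lemma 4, $\sum_hh\Delta$ misses the rays of orders 3 and 4. It crosses a ray of order 2 exactly once for each half-turn label. Comparing the three kinds of ray gives the identity. ∎

Write $\omega_X,\omega_Y,\omega_Z,\omega_0,\dots,\omega_3$ for the values of $\omega$ on the counterclockwise rotations about the listed axis vectors of $X,Y,Z,C_0,\dots,C_3$.

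**Squares.** Consider the square about $e_1$ with a vertex $(p,q,r)$, where $p>0$ and $q>r>0$. It meets the ray $(1,1,0)$ when $p(q+r)<q^2+r^2$. It meets the ray $(1,1,1)$ when $2pq<q^2+r^2$.

There are six squares in the orbit, and there are 12, 8 and 6 rays of orders 2, 3 and 4. So, as none, one or both of the inequalities hold, $(w_2,w_3,w_4)$ equals $(0,0,1)$, $(2,0,1)$ or $(2,3,1)$. Thus $\omega_X=(-1,-1)$, $\omega_Z=(1,2)$, and
$$\omega_Y=\begin{cases}(-1,-1)&\text{if }x^2+z^2<y(x+z),\\(1,2)&\text{if }x^2+z^2>2xy,\\(1,-1)&\text{otherwise.}\end{cases}$$

**Equilateral triangles.** Consider the triangle on the cyclic shifts of $(p,q,r)$, where $p>q>r$ and $p+q+r>0$. Up to a positive factor, the dual basis to its vertices consists of the cyclic shifts of
$$(p^*,q^*,r^*)=(p^2-qr,\ q^2-rp,\ r^2-pq),\qquad p^*>q^*>r^*.$$
It therefore meets the rays $(1,1,0)$, $(1,0,0)$ and $(1,1,-1)$ when, respectively,
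$$q^*+r^*>0,\qquad r^*>0,\qquad q^*+r^*>p^*.$$
These conditions are successively stronger. As zero, one, two or three of them hold, $(w_2,w_3,w_4)$ equals $(0,1,0)$, $(2,1,0)$, $(2,1,4)$ or $(2,4,4)$.

For $C_0,C_1,C_2$, substitute $(x,y,z)$, $(x,y,-z)$ and $(x,z,-y)$. This gives $\omega_0=(0,1)$ and
$$\omega_1=\begin{cases}(0,1)&\text{if }x(y-z)>y^2+z^2,\\(2,1)&\text{otherwise,}\end{cases}\qquad
\omega_2=\begin{cases}(2,1)&\text{if }y^2<xz,\\(-2,0)&\text{if }x^2-y^2<(x-z)(y-z),\\(-2,-3)&\text{otherwise.}\end{cases}$$

For $C_3$ with $x>y+z$, substitute $(x,-z,-y)$. Then $r^*>0$, so $\omega_3$ is $(-2,-3)$ or $(-2,0)$. With $x<y+z$, substitute $(y,z,-x)$ and reverse the sign. Then $q^*+r^*-p^*=x^2-y^2+(x-z)(y-z)>0$, so $\omega_3=(2,0)$.

By Lemma 4, a cap meets no axis but its own. So a label can have a cap only if its value is $(-1,-1)$ or $(0,1)$. **Every other label of order 3 or 4 that occurs is shared.**

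Put $\alpha=x-y$ and $\beta=y-z$. We will need two implications:
$$\omega_2=(-2,0)\ \text{ or }\ \omega_Y=(-1,-1)\quad\Longrightarrow\quad\alpha<\beta,\ \ y^2>xz,\ \ \omega_Y\ne(1,2);\tag{2}$$
$$\omega_1=(0,1)\ \text{ and }\ \omega_Y\ne(1,2)\quad\Longrightarrow\quad y^2>xz.\tag{3}$$
The hypotheses of (2) read $\alpha(x+y)<\beta(x-z)$ and $\alpha x<\beta z$. Each gives $\alpha<\beta$. Hence $y>(x+z)/2$ and $(x-y)^2<y^2-z^2$, which give the other two conclusions. In (3) we have $x<2y$ and $y^2<x(y-z)$, so $z<y/2$.

Now apply Lemma 6 to the four kinds of product in §4.1. The first gives $\omega(g_e)+\omega(g_{e'})=\omega(g_n)$. The second says that three of $\omega_0,-\omega_1,-\omega_2,\omega_3$ sum to zero. The third gives $\omega(g_e)+\omega(g_n)=(\pm1,0)$. The fourth gives $\omega(g_n)=(\pm2,0)$. Substituting the values above leaves only the following triangles.

| triangle | necessary condition |
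|---|---|
| $A_0XC_0,\ A_1XC_0,\ A_0XC_1,\ A_3XC_1,\ XZC_0$ | none |
| $A_1XC_2,\ A_4XC_2$ | $\omega_2=(2,1)$ |
| $A_0YC_0,\ A_2YC_0$ | $\omega_Y\ne(1,2)$ |
| $A_0YC_1,\ A_5YC_1$ | $\omega_Y=(-1,-1)$, or $\omega_Y=(1,-1)$ and $\omega_1=(0,1)$ |
| $XYC_0,\ XYC_1$ | $\omega_Y=(1,2)$ |
| $XYC_i$, $i=2,3$ | $(\omega_Y,\omega_i)=((1,-1),(-2,0))$ or $((1,2),(-2,-3))$ |
| $XZC_3$ | $\omega_3=(-2,-3)$ |
| $YZC_0$ | $\omega_Y=(-1,-1)$ |
| $C_0C_1C_2$ | $\omega_1=(2,1)$ and $\omega_2=(-2,0)$ |
| $C_0C_iC_3$, $i=1,2$ | $\omega_i=(2,1)$ and $\omega_3=(2,0)$ |
| $C_2$ with two of $A_0,A_2,A_3$ | $\omega_2=(-2,0)$ |
| $C_3$ with two of $A_0,A_1,A_5$ | $\omega_3=(\pm2,0)$ |

### 4.3 Six obstructions

**Lemma 7.**

* (a) $A_2A_3C_2$ does not occur.
* (b) If $\omega_Y\ne(1,2)$, then neither $A_5YC_1$ nor $XYC_3$ occurs.
* (c) Neither $C_0C_1C_3$ nor $C_0C_2C_3$ occurs.
* (d) If $A_1XC_0$ and the label $Y$ both occur, then $y^2\le xz$.
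* (e) $A_2YC_0$ and $A_3XC_1$ do not both occur.
* (f) $A_0YC_1$ and $YZC_0$ do not both occur.

*Proof.* Put $\gamma=x-z=\alpha+\beta$, $R=y+z$ and $S=x+z$. Then $\gamma<S$ and $\beta<R<S$.

**(a)** In the triangle $v,(-x,z,y),(-z,-y,-x)$, two edge midpoints lie on the rays $(0,1,1)$ and $(1,0,-1)$. The segment between them meets the axis $(1,1,0)$ at an interior point of the triangle. This contradicts Lemma 4.

**(b)** The two orbits have representatives $uu'w$ with $u=(y,x,-z)$ and $u'=(y,-z,-x)$. The third vertex is $w=(-z,y,x)$ or $w=(z,x,y)$, respectively. In the plane $\xi_2=y$, the $Y$-edge from $v$ to $(z,y,-x)$ lies on the zero line of
$$f=S\xi_1-\gamma\xi_3-x^2-z^2.$$
The segment $uu'$ meets this plane where $f=2z(2xy-x^2-z^2)/S>0$. The segment $wu'$ meets it where, respectively,
$$f=-2(x^2+z^2)<0\qquad\text{or}\qquad f=-\tfrac2S\bigl(xz\alpha+y(xy-z^2)\bigr)<0.$$
So the triangle meets the zero line inside the circumscribed ball, and therefore meets the edge. It shares no vertex with that edge, a contradiction.

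**(c)** Suppose that distinct points $p,q\in\mathbb R^2$ satisfy $|q|\le|p|$ and
$$D:=|q|^2-p\cdot q-|\det(p,q)|>0.$$
Then the angles of the triangle $0pq$ at $p$ and $q$ are both less than $45^\circ$. So the segment $[p,q]$ meets its image under a quarter-turn.

We apply this to sections by the plane $\xi_2=y$, with coordinates $(\xi_1,\xi_3)$. The point $p$ will be a vertex of $P$, so $|q|\le|p|$. Each triangle below has vertices at three different heights $\xi_2$, so it shares no vertex with its quarter-turn about $e_2$. Thus $D>0$ gives a contradiction. In both cases $\omega_3=(2,0)$, so $x<y+z$.

For $C_0C_1C_3$, take the vertices $(y,x,-z)$, $(-z,y,x)$ and $(x,z,-y)$. The section has endpoints $p=(-z,x)$ and $q=(m,-k)$, where $z\le k\le y\le m$. Hence
$$D=m(m+z-x)+k(k+x+z)>0.$$

For $C_0C_2C_3$, take the vertices $(z,x,y)$, $v$ and $(-y,z,-x)$. Now $p=(x,z)$ and $q=(-m,-k)$, where
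$$m=\tau(y+z)-z,\qquad k=\tau(x+y)-y,\qquad \tau=\alpha/\gamma.$$
The condition $y^2<xz$ means $\tau>y/(y+z)$. It follows that $m>\beta$ and $k-m=\alpha-\beta>0$. Also $k<x$, and $k+z-x=m-2\beta>-m$. Therefore
$$D=m(m+x+z)+k(k+z-x)>m(m+x+z-k)>0.$$

**(d)** The regular polygons with labels $X$ and $C_0$ are faces of $\operatorname{conv}V$. So both edges at $v$ of the triangle $v,(z,x,y),(x,z,-y)$ are edges of the convex hull.

Take a plane cutting off $v$. In it, the link of $v$ is a simple closed polygon inside the convex vertex figure of the hull. Our triangle gives a side of the link that joins two vertices of this figure. Hence all neighbors of $v$ lie weakly on one side of the plane of the triangle.

A normal to that plane is $(\beta^2-\alpha R,-\gamma R,\gamma\beta)$. Its inner products with $(x,-z,y)-v$ and $(z,y,-x)-v$ are $2\gamma(y^2+z^2)$ and $2\gamma(xz-y^2)$. So $y^2\le xz$.

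**(e)** Consider the faces $v,(y,z,x),(z,y,-x)$ and $v,(x,-z,y),(-z,x,-y)$. Their edge vectors at $v$ are
$$p_1=(-\alpha,-\beta,\gamma),\quad p_2=(-\gamma,0,-S)\qquad\text{and}\qquad q_1=(0,-R,\beta),\quad q_2=(-S,\alpha,-R).$$
We compute
$$\begin{aligned}
\det(p_1,p_2,q_1)&=R(\gamma^2+\alpha S)-\beta^2\gamma>0,\\
\det(p_1,p_2,q_2)&=\beta(\gamma R-S^2)-\alpha(\gamma^2+\alpha S)<0,\\
\det(q_1,q_2,p_1)&=\alpha(\alpha\beta-R^2-RS)+\beta S(\beta-R)<0,\\
\det(q_1,q_2,p_2)&=R(S^2-\gamma R)+\alpha\beta\gamma>0.
\end{aligned}$$
So the corresponding sides of the link cross.

**(f)** Consider the faces $v,(y,x,-z),(-z,y,x)$ and $v,(z,x,y),(z,y,-x)$. Call their edge vectors at $v$, in this order, $p_1,p_2$ and $q_1,q_2$. The vectors $p_2=(-S,0,\gamma)$ and $q_2=(-\gamma,0,-S)$ are orthogonal, and $q_1-p_1=(-\beta,0,R)$. Hence
$$p_1+\frac{\beta S+\gamma R}{S^2+\gamma^2}\,p_2=q_1+\frac{RS-\beta\gamma}{S^2+\gamma^2}\,q_2.$$
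Both fractions are positive, so again two sides of the link cross. ∎

One consequence is that $C_3$ cannot occur when $\omega_3=(\pm2,0)$. By (b) and (c), it would have to be shared by two triangles with two half-turn labels each. Only three such labels are available.

### 4.4 Enumeration

**Proposition 8.** The set of triangles of $P$ is one of the following.

| list | triangles | caps | genus |
|---|---|---|---|
| L1 | $A_0XC_0,\ A_3XC_1$ | $C_0,C_1$ | 5 |
| L2 | $A_1XC_0,\ A_0XC_1$ | $C_0,C_1$ | 5 |
| L3 | $A_2YC_0,\ A_0YC_1$ | $C_0,C_1$ | 5 |
| L4 | $A_1XC_0,\ A_3XC_1$ | $C_0,C_1$ | 5 |
| L5 | $A_0XC_0,\ A_2YC_0$ | $X,Y$ | 7 |
| L6 | $A_3XC_1,\ A_0YC_1$ | $X,Y$ | 7 |
| L7 | $XYC_2,\ A_0A_3C_2,\ A_2YC_0$ | $X,C_0$ | 12 |

*Proof.* Call a triangle *snub* if it has exactly one half-turn label. By the table in §4.2, every other triangle has a label that must be shared. So $t=1$ gives a combinatorial snub cube, of genus 0. Hence $t\ge2$.

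Two snub triangles cannot share both of their other labels. They would then be the only triangles, and $t=s=2$ would contradict (1).

**Case 1: $\omega_Y=(1,2)$.** By (2), $\omega_2\ne(-2,0)$. So every available triangle contains $X$. Hence $t=2$, and (1) shows that $X$ is the only shared label. The labels $Y,Z,C_2,C_3$ cannot have caps, so they do not occur. This leaves L1, L2 and L4.

From now on let $\omega_Y\ne(1,2)$. The label $C_3$ could lie only in $XZC_3$, so it does not occur. If $\omega_2=(2,1)$, then $C_2$ could lie only in $A_1XC_2$ and $A_4XC_2$, a pair just excluded. The triangles still available are the snub triangles
$$A_0XC_0,\ A_1XC_0,\ A_0XC_1,\ A_3XC_1,\ A_0YC_0,\ A_2YC_0,\ A_0YC_1$$
and
$$XZC_0,\ YZC_0,\ XYC_2,\ C_0C_1C_2,\ A_0A_2C_2,\ A_0A_3C_2.$$

**Case 2: $Z$ occurs.** Then both $XZC_0$ and $YZC_0$ occur, and $\omega_Y=(-1,-1)$. This rules out $XYC_2$ and any further triangle containing $C_0$. The label $C_2$ cannot be shared, because its two remaining triangles both contain $A_0$.

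By Lemma 7(f), the only possible further triangle is a single snub triangle containing $X$ and $C_1$. With or without it, $t=s$. This contradicts (1).

**Case 3: neither $Z$ nor $C_2$ occurs.** All triangles are snub. They correspond to distinct sides of the 4-cycle $X,C_0,Y,C_1$.

If $Y$ occurs, then $y^2>xz$. When $\omega_Y=(-1,-1)$, this follows from (2). Otherwise $Y$ is shared, so $A_0YC_1$ occurs, $\omega_1=(0,1)$, and (3) applies. By Lemma 7(d), the label $Y$ therefore excludes $A_1XC_0$.

If $t\ge3$, then $Y$ occurs, and the half-turn labels must be $A_0,A_2,A_3$. This contradicts Lemma 7(e). So $t=2$. The two triangles correspond to adjacent sides and have distinct half-turn labels. This gives L1–L6.

**Case 4: $C_2$ occurs and $Z$ does not.** Here $\omega_2=(-2,0)$. There are three possibilities for the pair of triangles sharing $C_2$.

*(i) The pair is $XYC_2$ and $A_0A_jC_2$.* Since $\omega_Y=(1,-1)$, the label $Y$ is shared. Its second triangle must be $A_2YC_0$, so $j=3$. The only possible further triangle is $A_1XC_0$, which would give $t=s=4$. We obtain L7.

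*(ii) The pair is $C_0C_1C_2$ and $A_0A_jC_2$.* Since $\omega_1=(2,1)$, the label $C_1$ is shared. Its second triangle must be $A_3XC_1$, so $j=2$. Again (1) excludes $A_1XC_0$, and there is no other triangle.

A ray of order 2 therefore crosses $P$ exactly three times. The crossings lie on edges labeled $A_0,A_2,A_3$, at distances
$$(x+y)/\sqrt2,\qquad (y+z)/\sqrt2,\qquad (x-z)/\sqrt2$$
from the origin. Lemma 6, applied to $A_0A_2C_2$, shows that the first two crossings have the same sign. Signs alternate along a ray crossing an embedded closed surface, so the third crossing lies between them.

Thus $x-z>y+z$. Together with (2), this gives $2z<\alpha<\beta$. But $\omega_1=(2,1)$ says that $\alpha\beta<z(\beta+2z)$, while $z(\beta+2z)<2z\beta<\alpha\beta$. This is a contradiction.

*(iii) The pair is $XYC_2$ and $C_0C_1C_2$.* Now $\omega_Y=(1,-1)$ and $\omega_1=(2,1)$. So the second triangle containing $Y$ is $A_0YC_0$ or $A_2YC_0$.

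The link of $v$ contains the path
$$(-z,y,x),\quad(-y,-z,x),\quad(z,x,y).$$
The orbit $A_0YC_0$ joins its ends directly, and $A_2YC_0$ joins them through $(-x,z,y)$. Either way the link contains a cycle that omits the $X$-neighbors of $v$. This is impossible.

In each list the unshared labels determine the caps, and Euler's formula gives the genus. ∎

### 4.5 Completion of the proof

We first show that no subdivision took place in §4.1. Suppose the original polyhedron has a face $F$ that is neither a free triangle nor a cap. Let $k$ be the order of its stabilizer. We choose two subdivisions that differ only on the orbit of $F$. Proposition 8 applies to both, after the same small perturbation of $v$.

If $k=1$, choose two different triangulations of $F$. If $k\ge3$, choose two different central caps. By Lemma 4, no diagonal added to $F$ has a half-turn label. So we obtain two different lists with the same genus and the same half-turn labels. Proposition 8 contains no such pair.

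If $k=2$, two diameters of $F$ span a rectangle. Choose subdivisions that differ only in the diagonal of this rectangle. The two lists then differ only in one half-turn label, so they are L1 and L4, or L2 and L4.

The two diagonals have equal length. So at the original $v$ we have
$$2xy-z^2=2xz-y^2\qquad\text{or}\qquad 2xy-z^2=-2xz-y^2.$$
Either equation forces $y=z$. Since $C_1$ has a cap, passing to the limit gives $x(y-z)\ge y^2+z^2$. Hence $y=z=0$, contrary to the freeness of the orbit.

So the original polyhedron is itself one of L1–L7. Each list determines an abstract polyhedron on the vertex set $G$. The reflections $\xi_3\mapsto-\xi_3$ and $\xi_1\leftrightarrow\xi_2$ normalize $G$. The automorphisms they induce identify L1, L2 and L3 with one another, and L5 with L6.

There are therefore at most four combinatorial types: two of genus 5, one of genus 7 and one of genus 12. By (K1) and Theorem 1, four distinct types exist. ∎

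## 5. Proof of Theorem 3

The polyhedron of genus 12 has both triangles and squares, so it is not regular. By (K1)–(K3) and Theorem 2, it remains to exclude a regular polyhedron $P$ whose symmetry group is $G\cong\operatorname{Alt}(5)$.

We use the following special case of a theorem of Bachratý, Conder and Verret [BCV, Corollary 1.2].

> Let $\Gamma=GC$ be a finite group, where $G\cong\operatorname{Alt}(5)$, the subgroup $C$ is cyclic and core-free, and $G\cap C=1$. Then either $G$ is normal in $\Gamma$, or $\Gamma\cong\operatorname{PSL}(2,11)$ and $|C|=11$.

Let $P$ have type $\{p,q\}$. Let $\Gamma$ be its group of orientation-preserving combinatorial automorphisms, and let $C=\langle\sigma\rangle$ be the stabilizer of $v$, of order $q$. By (K3), $\Gamma=GC$ and $G\cap C=1$. The core of $C$ fixes every vertex, so it is trivial. Thus the quoted theorem applies.

For $m=2,3,5$, the group $G$ is transitive on the rays from $0$ along axes of order $m$. Let $k_m$ be the number of points of $P$ on such a ray. By Lemma 4 these points are crossings, so
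$$k_2\equiv k_3\equiv k_5\pmod2.\tag{4}$$
Each half-turn label contributes 1 to $k_2$. Each $G$-orbit of faces with stabilizer of order $m$ contributes 1 to $k_m$.

**Case 1: $\Gamma\cong\operatorname{PSL}(2,11)$ and $q=11$.** The face size $p$ is the order of an element of $\Gamma$, so $p\in\{3,5,6,11\}$. Hence $k_3=0$ or $k_5=0$. By (4), every $k_m$ is even.

If $p$ is odd, then $k_2$ is the number of half-turn labels. This number is congruent to $q$ modulo 2, so it is odd, a contradiction.

Suppose $p=6$. The subgroups of order 3 in $\operatorname{PSL}(2,11)$ are conjugate and have normalizers of order 12. So each fixes exactly $12/6=2$ faces. This gives $k_3=1$, again a contradiction.

**Case 2: $G$ is normal in $\Gamma$.** Conjugation by $\sigma$ cyclically permutes the $q$ elements $g$ for which $gv$ is adjacent to $v$. Since $\operatorname{Aut}(G)\cong S_5$, we have $q\le6$, and these elements all have the same order. By normality, all faces have $G$-stabilizers of one common order $k$.

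*Suppose the labels are half-turns.* Then $G$ is transitive on faces, so $p=kq$. All $p$ edge midpoints of a face $F$ lie on axes of order 2. The plane of $F$ misses $0$. Otherwise such an axis would run inside $F$, contrary to Lemma 4.

Fix one midpoint and its axis. The other fourteen axes of order 2 lie in six planes through that axis. Two of these planes contain four further axes each, two contain two each, and two are mirror planes of the icosahedron and contain one each. Each plane contains at most one further midpoint of $F$, since no three midpoints are collinear. So $p\le7$. The type $\{6,3\}$ has genus 1, and therefore $k=1$.

In a mirror plane, any two consecutive rays of order 2 have a ray of order 3 between them. Since $k=1$, that ray cannot meet $F$. So the mirror planes contain no further midpoint, and $p=q\le5$. As the genus is at least 2, we get $p=q=5$. Then $k_2=5$ and $k_3=0$, contradicting (4).

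*Suppose the labels are not half-turns.* Inversion is then a fixed-point-free involution of the $q$ elements, and it commutes with $\sigma$. So $q\in\{4,6\}$, and inversion pairs opposite edges at $v$.

If $q=4$, the quotient map has a single quadrilateral face. Condition (4) forces $k=1$. Then $P$ has type $\{4,4\}$ and genus 1.

If $q=6$, the quotient map has two triangular faces, each containing all three edges. For $k=1$, the polyhedron has type $\{3,6\}$ and genus 1.

For $k\ge2$, each of the two face orbits has a member centered on a given ray of order $k$. These two faces have the same side lengths. A cyclic polygon containing its circumcenter has its circumradius determined by its side lengths. So the two faces have equal circumradii and lie at the same distance from $0$. They therefore have the same center, which is impossible in an embedded surface.

Thus no icosahedral example is combinatorially regular, and Theorem 3 follows. ∎
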